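\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psks}{p^n_{\textsc{sks}}}
\newcommand{\Psks}{P^n_{\textsc{sks}}}
\newcommand{\OP}{O_{P_0^n}}
\newcommand{\tv}[1]{\|#1\|_{\textsc{tv}}}
\newcommand{\lmin}{\lambda_{\textsc{min}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{A short proof of the skewed Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A posterior distribution can be approximated more accurately by a skewed Gaussian than by a Gaussian. The skewed Bernstein--von Mises theorem of Durante, Pozza and Szabo quantifies this gain in models that may be misspecified and non--i.i.d.: the total variation error is of order $\delta_n^2$, up to a logarithmic factor, where $\delta_n$ is the norming rate. We give a short and self--contained proof. It consists of one pointwise inequality between the unnormalized posterior and its approximation, which is integrated once. No distribution is conditioned on a ball, no normalizing constant is estimated, and a single Gaussian integral controls both the expansion error and the tail of the approximation. The argument adds no logarithmic factor to those already in the assumptions, and it gives the sharp threshold for the localization radius.
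\end{abstract}

\section{Introduction}\label{sec_1}

Gaussian approximations of posterior distributions owe their theoretical support to the Bernstein--von Mises theorem \citep[e.g.,][Ch.~10]{vdv1998}. Being symmetric, they miss the cubic term of the log--posterior, and their total variation (\textsc{tv}) error is typically of the order of the norming rate $\delta_n$. \citet{dps2024} showed that this term can be recovered without leaving the class of probability densities, by moving to the skew--symmetric (\textsc{sks}) family \citep[e.g.,][]{azzalini2003}. Their main result, Theorem~2.1, bounds the resulting error by $\delta_n^2$ times a power of $\log\delta_n^{-1}$. It requires only a local expansion and posterior concentration.

The original proof follows the scheme of \citet{kleijn2012}. The posterior and its approximation are both conditioned on a slowly growing ball, which splits the distance into three terms. Two of these are treated by tail bounds. The third is rewritten as a double integral of density ratios, so that the normalizing constants cancel, and is bounded through Jensen's inequality. Two supplementary lemmas provide an expansion of the logarithm of the skewing factor and a perturbation bound for eigenvalues.

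Later contributions have studied other skewed approximations. \citet{katsevich2023} corrects the Laplace approximation by a signed measure and obtains refined bounds in high dimensions. \citet{pozza2026} build the skewing factor from the posterior itself. \citet{peiretti2026} sharpen the guarantees for the latter construction by means of functional inequalities, and prove Bernstein--von Mises theorems for it under misspecification. The rates in these works concern different approximations and rest on differentiability conditions. We know of no proof of the theorem of \citet{dps2024}, in its generality, other than the original one.

In this article we prove that theorem from two observations. First, the \textsc{tv} distance can be computed from either the positive or the negative part of a difference of densities. Whether the unknown normalizing constant is above or below one, one of these two formulas allows us to ignore it (Lemma~\ref{lem}). Second, on the boundary of the ball, whose radius is $(c_0\log\delta_n^{-1})^{1/2}$, the function $\delta_n^2\exp(2\|h\|^2/c_0)$ equals one. Outside the ball it therefore dominates the skewing factor, while inside it dominates, up to a constant, the squared cubic term. The local error and the tail thus obey the same bound, and it only remains to integrate this bound against a Gaussian.

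Comparing unnormalized densities in $L^1$ is a classical idea. It underlies textbook proofs of the Bernstein--von Mises theorem \citep[Section~6.8]{lehmann1998} and recent ones \citep{brunel2026}, as well as stability bounds for posteriors \citep{stuart2010,sprungk2020}. Lemma~\ref{lem} is an elementary variant of such bounds, based on the identity of \citet{scheffe1947}, and we do not claim it as a new inequality. The approximation and the algebra in Section~\ref{sec_21} are due to \citet{dps2024}. Our contribution is the shorter route from that algebra to the theorem.

Sections~\ref{sec_21}--\ref{sec_22} contain the whole proof. Section~\ref{sec_23} notes that it yields the rate $1/n$, with no logarithm, in regular parametric models, and Section~\ref{sec_3} concludes. The Appendix proves the complementary results, none of which is needed for the theorem.

\subsection{Notation}\label{sec_11}

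The data $X^n$ have law $P_0^n$. The model, which need not contain $P_0^n$, has densities $p_\theta^n$, $\theta\in\Theta\subseteq\R^d$, with $d$ fixed. We write $\ell(\theta)=\log p^n_\theta(X^n)$ for the log--likelihood, $\pi$ for the prior density, and $\theta_*$ for a minimizer of the Kullback--Leibler divergence from $P_0^n$ to the model. Given $\delta_n\to0$ and $c_0>0$, let
\[
h=\delta_n^{-1}(\theta-\theta_*),\qquad M_n=\sqrt{c_0\log\delta_n^{-1}},\qquad K_n=\{h:\|h\|\le M_n\}.
\]
The posterior distribution of $h$ is $\Pi_n$. Its density $\pi_n$ is set to zero where $\theta\notin\Theta$.

Repeated indices $s,t,l$ are summed from $1$ to $d$. We denote by $\|\cdot\|$ the Euclidean norm, by $\lmin$ the smallest eigenvalue, by $\phi_d(\cdot;\xi,\Omega)$ the $\mathrm{N}_d(\xi,\Omega)$ density, and by $x_+$ the positive part of $x$. For distributions $P,Q$ with densities $p,q$, we set $\tv{P-Q}=\frac12\int|p-q|$.

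\section{The skewed Bernstein--von Mises theorem}\label{sec_2}

Fix a univariate cumulative distribution function $F$ with $F(-x)=1-F(x)$ and $F(x)=1/2+\eta x+O(x^2)$ as $x\to0$, where $\eta\neq0$. The \textsc{sks} approximation $\Psks$ has density
\begin{equation}\label{eq_sks}
\psks(h)=2\phi_d(h;\xi,\Omega)F(\alpha_\eta(h-\xi)),
\end{equation}
where $\alpha_\eta$ is an odd polynomial. This function integrates to one because $2F(\alpha_\eta(\cdot))-1$ is odd and bounded. Section~\ref{sec_21} specifies the parameters, and Section~\ref{sec_22} bounds the distance of $\Psks$ from $\Pi_n$.

\subsection{Derivation of the approximating density}\label{sec_21}

The assumptions below state that, up to an additive constant, the log--posterior is close on $K_n$ to a cubic polynomial
\[
f(h)=h_sv_{st}\Delta_t+\delta_nh_s\log\pi^{(1)}_s-\frac12v_{st}h_sh_t+\frac{\delta_n}{6}a_{stl}h_sh_th_l .
\]
Here $\Delta$ and $\log\pi^{(1)}$ are vectors, $V=[v_{st}]$ is a positive definite matrix, and $a=[a_{stl}]$ is an array. Their dependence on $n$ is left implicit. Both $V$ and $a$ are symmetric in their indices, as is tacit in \citet{dps2024}. The parameters of \eqref{eq_sks} are
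\begin{equation}\label{eq_par}
\begin{gathered}
\xi=\Delta+\delta_nV^{-1}\log\pi^{(1)},\qquad \Omega^{-1}=[v_{st}-\delta_na_{stl}\xi_l],\\
\alpha_\eta(z)=\frac{\delta_n}{12\eta}\,a_{stl}(z_sz_tz_l+3z_s\xi_t\xi_l).
\end{gathered}
\end{equation}
They describe the even and the odd part of $f$ about $\xi$. Indeed, the linear term of $f$ is $h_sv_{st}\xi_t$, so that
\begin{equation}\label{eq_cubic}
\begin{split}
f(\xi+z)-f(\xi)&=-\frac12v_{st}z_sz_t+\frac{\delta_n}{6}a_{stl}(3z_sz_t\xi_l+z_sz_tz_l+3z_s\xi_t\xi_l)\\
&=-\frac12z^\intercal\Omega^{-1}z+2\eta\,\alpha_\eta(z).
\end{split}
\end{equation}
Hence \eqref{eq_sks} is obtained from $e^{f}$, up to a constant factor, on replacing $e^{2\eta x}$ with $2F(x)$ at $x=\alpha_\eta(z)$. These two functions are bounded on $[-1,1]$, and both equal $1+2\eta x+O(x^2)$ at zero. Since the exponential is Lipschitz on bounded sets, there is a constant $C_F$ such that
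\begin{equation}\label{eq_F}
|e^{2\eta x+r}-2F(x)|\le C_F(|r|+x^2)\qquad\text{for }|x|\le1,\ |r|\le1 .
\end{equation}

\subsection{The general theorem}\label{sec_22}

We work under the four assumptions of \citet{dps2024}.

\begin{assumption}\label{a1}
The minimizer $\theta_*$ is unique.
\end{assumption}

\begin{assumption}\label{a2}
For some random $\Delta$, $V$ and $a$ with $\OP(1)$ entries,
\[
\ell(\theta_*+\delta_nh)-\ell(\theta_*)=h_sv_{st}\Delta_t-\frac12v_{st}h_sh_t+\frac{\delta_n}{6}a_{stl}h_sh_th_l+r_{n,1}(h),
\]
where $\sup_{K_n}|r_{n,1}|=\OP(\delta_n^2M_n^{c_1})$ and $c_1>0$. With probability tending to one, the eigenvalues of $V$ lie in a fixed interval $(\eta_1^*,\eta_2^*)$, with $\eta_1^*>0$.
\end{assumption}

\begin{assumption}\label{a3}
For some vector $\log\pi^{(1)}=O(1)$,
\[
\log\{\pi(\theta_*+\delta_nh)/\pi(\theta_*)\}=\delta_nh_s\log\pi^{(1)}_s+r_{n,2}(h),
\]
where $\sup_{K_n}|r_{n,2}|=O(\delta_n^2M_n^{c_2})$ and $c_2>0$.
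\end{assumption}

\begin{assumption}\label{a4}
With probability tending to one, $\Pi_n(K_n^c)<\delta_n^2$.
\end{assumption}

The proof will show that \eqref{eq_par} defines a positive definite $\Omega$ with probability tending to one. On the remaining event $\Psks$ may be defined arbitrarily.

\begin{theorem}\label{thm}
Let Assumptions \ref{a1}--\ref{a4} hold, with $\theta_*$ in the interior of $\Theta$ and $c_0>4/\eta_1^*$. Then the approximation \eqref{eq_sks}--\eqref{eq_par} satisfies
\begin{equation}\label{eq_main}
\tv{\Pi_n-\Psks}=\OP(M_n^{c_3}\delta_n^2),\qquad c_3=\max\{c_1,c_2\}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem_c0}
\citet{dps2024} introduce $c_0$ as a positive constant to be fixed later, and take it sufficiently large in their proof. The inequality $c_0>4/\eta_1^*$ makes this requirement explicit. Proposition~\ref{prop} shows that it cannot be dropped and that the constant $4$ cannot be lowered. It also gives the error for every $c_0>0$.
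\end{remark}

\begin{remark}
The original statement asserts \eqref{eq_main} for some $c_3>0$, and its proof gives $c_3=\max\{c_1,c_2,6\}$. In Theorem~\ref{thm} the only logarithmic factors are those of the two assumed remainders.
\end{remark}

The following lemma disposes of the normalizing constant.

\begin{lemma}\label{lem}
Let $P,Q$ be distributions with densities $p,q$. For every Borel set $K$ and every $\gamma>0$,
\[
\tv{P-Q}\le P(K^c)+\int|\gamma p\one_K-q| .
\]
\end{lemma}

\begin{proof}
Since $\int p=\int q$, the distance equals both $\int(q-p)_+$ and $\int(p-q)_+$. If $\gamma\le1$, use the first expression and $q-p\le q-\gamma p\one_K$. If $\gamma>1$, use the second and $p-q\le p\one_{K^c}+(\gamma p\one_K-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $r_n=r_{n,1}+r_{n,2}$, and fix $\epsilon>0$ and $\lambda\in(4/c_0,\eta_1^*)$. By the assumptions and the formula for $\xi$, there is a constant $B$ such that, for all large $n$, with probability at least $1-\epsilon$,
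\[
\lmin(V)>\eta_1^*,\quad \|\xi\|\le B,\quad \max_{s,t,l}|a_{stl}|\le B,\quad \sup_{K_n}|r_n|\le BM_n^{c_3}\delta_n^2,\quad \Pi_n(K_n^c)<\delta_n^2 .
\]
We argue on this event, and write $C$ for constants that depend neither on $n$ nor on the data. By \eqref{eq_par}, the entries of $\Omega^{-1}-V$ are at most $C\delta_n$ in absolute value, and $|\alpha_\eta(h-\xi)|\le C\delta_n(1+\|h\|^3)$ for all $h$. Hence, for $n$ large, $\lmin(\Omega^{-1})\ge\lambda$, and both $|\alpha_\eta(h-\xi)|$ and $|r_n(h)|$ are at most one on $K_n$.

On $K_n$ the posterior density is proportional to $e^{f+r_n}$. By \eqref{eq_cubic}, there is therefore a data--dependent number $\gamma>0$ such that
\[
\gamma\pi_n(h)=\phi_d(h;\xi,\Omega)\exp\{2\eta\,\alpha_\eta(h-\xi)+r_n(h)\},\qquad h\in K_n .
\]
We claim that, for every $h\in\R^d$,
\begin{equation}\label{eq_key}
|\gamma\pi_n(h)\one_{K_n}(h)-\psks(h)|\le C\phi_d(h;\xi,\Omega)\big\{|r_n(h)|\one_{K_n}(h)+\delta_n^2e^{2\|h\|^2/c_0}\big\}.
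\end{equation}
For $h\in K_n$, this follows from \eqref{eq_F} and $(1+\|h\|^3)^2\le Ce^{2\|h\|^2/c_0}$. For $h\notin K_n$, the left side is at most $2\phi_d(h;\xi,\Omega)$, while $\delta_n^2e^{2\|h\|^2/c_0}\ge\delta_n^2e^{2M_n^2/c_0}=1$.

It remains to integrate \eqref{eq_key}. With $Z\sim\mathrm{N}_d(0,\mathrm{I}_d)$ we have $\|\xi+\Omega^{1/2}Z\|\le B+\|Z\|/\sqrt\lambda$, and so
\begin{equation}\label{eq_int}
\int\phi_d(h;\xi,\Omega)\,e^{2\|h\|^2/c_0}\,dh\le\E\exp\big\{2(B+\|Z\|/\sqrt\lambda)^2/c_0\big\}.
\end{equation}
The right side does not depend on $n$, and it is finite because $2/(c_0\lambda)<1/2$. Lemma~\ref{lem} now gives
\[
\tv{\Pi_n-\Psks}\le\delta_n^2+CM_n^{c_3}\delta_n^2+C\delta_n^2 .
\]
As $\epsilon$ was arbitrary and $M_n\to\infty$, this proves \eqref{eq_main}.
\end{proof}

\subsection{Regular parametric models without logarithmic factors}\label{sec_23}

In smooth models the remainders are bounded by $\delta_n^2$ times a polynomial in $\|h\|$. The last term of \eqref{eq_key} then absorbs them as well. Let $\ell^{(k)}$ be the array of $k$th derivatives of $\ell$, and let $J=-\ell^{(2)}(\theta_*)$.

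\begin{corollary}\label{cor}
Let $\delta_n=n^{-1/2}$, let $\theta_*$ be in the interior of $\Theta$, and let Assumptions \ref{a1} and \ref{a4} hold with $c_0>4/\eta_1^*$. Suppose that:
\begin{itemize}
\item[(i)] near $\theta_*$, the functions $\ell$ and $\log\pi$ have four and two continuous derivatives, respectively;
\item[(ii)] $\ell^{(1)}(\theta_*)=\OP(\sqrt n)$, $\ell^{(3)}(\theta_*)=\OP(n)$, and $\ell^{(4)}(\theta_*+h/\sqrt n)=\OP(n)$ uniformly in $h\in K_n$;
\item[(iii)] with probability tending to one, the eigenvalues of $J/n$ lie in $(\eta_1^*,\eta_2^*)$.
\end{itemize}
Take $V=J/n$, $\Delta=\sqrt nJ^{-1}\ell^{(1)}(\theta_*)$, $a=\ell^{(3)}(\theta_*)/n$ and $\log\pi^{(1)}=\nabla\log\pi(\theta_*)$ in \eqref{eq_par}. Then $\tv{\Pi_n-\Psks}=\OP(1/n)$.
\end{corollary}

The corresponding rate in \citet{dps2024} is $1/n$ times a power of $\log n$. There, Assumption~\ref{a4} is deduced from a separation condition on the likelihood, whereas here it is kept as a hypothesis. For other skewed approximations, rates without logarithms are already known \citep{katsevich2023,peiretti2026}.

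\section{Discussion}\label{sec_3}

The skewed Bernstein--von Mises theorem reduces to the pointwise bound \eqref{eq_key}. Skew--symmetry enters only in making \eqref{eq_sks} a probability density, which is what Lemma~\ref{lem} requires. The size of $c_0$ enters only through the finiteness of \eqref{eq_int}. The uniqueness of $\theta_*$, the bound $\eta_2^*$ and the monotonicity of $F$ are never used.

As in the original theorem, the dimension is fixed. The integral \eqref{eq_int} grows exponentially in $d$, so the argument as written does not replace the dimension--dependent analyses of \citet{dps2024}, \citet{katsevich2023} and \citet{peiretti2026}. Lemma~\ref{lem} itself is free of the dimension, and could be combined with finer Gaussian estimates in that setting.

\appendix
\section{Proofs of the complementary results}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Taylor's theorem, on $K_n$ we have $|r_{n,1}(h)|\le R_n\|h\|^4/n$ with $R_n=\OP(1)$, and $|r_{n,2}(h)|\le C\|h\|^2/n$. Thus Assumptions \ref{a2}--\ref{a3} hold, and in the proof of Theorem~\ref{thm} we may also require $R_n\le B$. Then $|r_n(h)|\le C\delta_n^2e^{2\|h\|^2/c_0}$ on $K_n$. By \eqref{eq_int}, the right side of \eqref{eq_key} has integral at most $C\delta_n^2$, and Lemma~\ref{lem} concludes.
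\end{proof}

The last result supports Remark~\ref{rem_c0}.

\begin{proposition}\label{prop}
\emph{(i)} If the hypotheses of Theorem~\ref{thm} hold with an arbitrary $c_0>0$, then
\[
\tv{\Pi_n-\Psks}=\Psks(K_n^c)+\OP(M_n^{c_3}\delta_n^2).
\]
\emph{(ii)} For each $c_0\le4$, there is a model with $d=1$ and $V=1$ that satisfies Assumptions \ref{a1}--\ref{a4} for every $\eta_1^*\in(0,1)$, and in which $\tv{\Pi_n-\Psks}$ is not $\OP(M_n^c\delta_n^2)$ for any $c$.
\end{proposition}

\begin{proof}
(i) The distance is at least $\Psks(K_n^c)-\Pi_n(K_n^c)$. By Lemma~\ref{lem}, it is at most
\[
\Pi_n(K_n^c)+\Psks(K_n^c)+\int_{K_n}|\gamma\pi_n-\psks| .
\]
Argue as for Theorem~\ref{thm}, now with $\lambda=\eta_1^*/2$. By \eqref{eq_F}, the last integrand is at most $C\phi_d(h;\xi,\Omega)\{|r_n(h)|+\delta_n^2(1+\|h\|^3)^2\}$. Its integral over $K_n$ is at most $CM_n^{c_3}\delta_n^2$, since $\|\xi\|\le B$ and $\lmin(\Omega^{-1})\ge\lambda$. Assumption~\ref{a4} gives the claim.

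(ii) Let $\delta_n=n^{-1/2}$, and give $\Theta=(-1,1)$ the uniform prior. The data are i.i.d.\ $\mathrm{N}(0,1)$ with sample mean $\bar X$, and are modelled as i.i.d.\ $\mathrm{N}(g_n(\theta),1)$. Here $g_n(\theta)=\theta$ if $|\theta|\le M_n\delta_n$, and $g_n(\theta)=\theta+\mathrm{sgn}(\theta)$ otherwise. Then $\theta_*=0$ is unique. On $K_n$ the log--likelihood ratio is $h\Delta-h^2/2$, with $\Delta=\sqrt n\bar X\sim\mathrm{N}(0,1)$. Assumptions \ref{a2}--\ref{a3} hold with $V=1$, $a=0$ and no remainders, so $\Psks=\mathrm{N}(\Delta,1)$.

Outside $K_n$ we have $|g_n|\ge1$. When $|\bar X|\le1/4$, the log--likelihood ratio there is $n(g_n\bar X-g_n^2/2)\le-n/4$. Moreover, for $n$ large,
\[
\int_{K_n}e^{h\Delta-h^2/2}\,dh\ge\int_{-1}^1\cosh(h\Delta)\,e^{-h^2/2}\,dh\ge1 .
\]
Hence $\Pi_n(K_n^c)\le2\sqrt n\,e^{-n/4}$ with probability tending to one, which gives Assumption~\ref{a4}.

On the event $\{\Delta\ge2\}$, whose probability is a positive constant, for $n$ large
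\[
\Psks(K_n^c)\ge\int_{M_n-2}^{M_n-1}\phi_1(x;0,1)\,dx\ge\phi_1(M_n-1;0,1)=\frac{e^{M_n}\delta_n^{c_0/2}}{\sqrt{2\pi e}}\ge\frac{e^{M_n}\delta_n^{2}}{\sqrt{2\pi e}} .
\]
Since $e^{M_n}$ grows faster than every power of $M_n$, the claim follows from $\tv{\Pi_n-\Psks}\ge\Psks(K_n^c)-\Pi_n(K_n^c)$.
\end{proof}

\end{document}
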